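\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\dd{\partial}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\RR{\mathcal{R}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\SS{\mathcal{S}}
\def\DD{\mathcal{D}}
\def\cR{\check{\mathbb{R}}}
\def\LL{\mathrm{L}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bt{\mathbf{t}}
\def\bF{\mathbf{F}}
\def\ty{\tilde y}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\rk{\operatorname{rk}}
\def\diag{\operatorname{diag}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Factorization of the $\mathrm{R}$-matrix:\\[2mm]
superalgebras and arbitrary parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

{\bf Abstract.} We consider the rational R-matrix in the tensor product of
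two lowest weight modules of $g\ell(m|n)$. For all $m,n$ and every order of
the even and odd indices we write it as a product of $m+n$
$\RR$-operators, each of which exchanges one pair of parameters of two Lax
operators. We give a closed formula for the $\RR$-operators and find their
eigenvalues and poles. For $g\ell(N)$ we then solve the defining equation of
an $\RR$-operator at all complex values of the parameters. The space of
solutions has dimension two on an explicit union of planes of codimension
two, and dimension one everywhere else. A basis is given in every case.

{\small\tableofcontents}

\section{Introduction}

A rational solution of the Yang-Baxter equation in a product of two
infinite-dimensional modules is usually found from the linear
equation~\cite{KRS}
\begin{equation}\label{RLL}
\cR\,\LL_1(u_1,\dots,u_N)\LL_2(v_1,\dots,v_N)=
\LL_1(v_1,\dots,v_N)\LL_2(u_1,\dots,u_N)\,\cR .
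\end{equation}
Here $\cR$ is the R-matrix with the permutation removed, and the parameters
of the Lax operator $\LL$ encode the spectral parameter and the lowest
weight. Derkachov~\cite{D1} proposed to exchange the parameters one pair at
a time. The operator $\RR_k$ which exchanges $u_k$ with $v_k$ is required to
depend only on the differences of $u_1,\dots,u_k,v_k,\dots,v_N$, and then
$\cR=\RR_1\cdots\RR_N$. For $s\ell(2)$, in the normalization used below,
$$
\RR_2\,(z_1-z_2)^{\nu}=
\frac{(u_1-v_2+1)_\nu}{(u_1-u_2+1)_\nu}\,(z_1-z_2)^{\nu}\ ;\qquad
(a)_\nu=a(a+1)\cdots(a+\nu-1).
$$

This program was carried out in~\cite{D1} for $s\ell(2)$ and $s\ell(3)$, and
in~\cite{D2} for $s\ell(2|1)$. Derkachov and Manashov constructed the
$\RR$-operators for the principal series of $SL(N,\C)$~\cite{DM1} and for
generic Verma modules of $s\ell(N)$~\cite{DM2}. The last result is the
closest to ours. Deformations of the $s\ell(2)$ construction are treated
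in~\cite{DKK}, and recent versions for $g\ell(N)$ in~\cite{K,CFG}.

As far as we know, two questions have remained open. The first is the
extension to all superalgebras $s\ell(m|n)$, which is suggested at the end
of~\cite{D2}. The second concerns special values of the parameters, where the
generic solution has poles and uniqueness can fail. For example, if
$u_2=v_2=u_1+1$, then both the identity and the map
$f(z_1,z_2)\mapsto f(z_2,z_2)$ satisfy the defining equation for $\RR_2$.

We answer the first question in Propositions~1 and~2. For $g\ell(m|n)$ with
any order of parities we obtain $\RR_k$ in closed form, together with its
spectrum and its exact set of poles, and we prove the factorization and the
Yang-Baxter equation. We answer the second question for $g\ell(N)$ in
Proposition~3, with no restriction on the parameters. The defining equation
for $\RR_k$ has exactly two independent solutions if
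\begin{equation}\label{exc}
u_k-v_k\in\Z_{\ge0}\quad\mbox{and}\quad
\bigl(\{v_k-u_i\}_{i<k}\cup\{v_j-u_k\}_{j>k}\bigr)\cap\Z_{>0}\neq\emptyset ,
\end{equation}
and exactly one otherwise. Already for $s\ell(3)$ this sharpens the
uniqueness statements of~\cite{D1}.

Several ideas are borrowed. The reduction of the defining equation by shifts
of the parameters and a change of variables follows~\cite{D1}. Our closed
formula contains a complex power of a simple polynomial, as does the coherent
state formula of~\cite{DM2}. Equations of the reduced type were solved by
gamma functions of shifted weights in~\cite{FLMS}, using the characteristic
identities of~\cite{G}.

Section~2 deals with $g\ell(m|n)$. There we fix the realization of the
modules, reduce the defining equation and solve it away from the poles.
Section~3 deals with $g\ell(N)$ at arbitrary parameters. Section~4 lists what
remains open.

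\section{The general $g\ell(m|n)$-invariant R-matrix}

\subsection{$g\ell(m|n)$ lowest weight modules}

Let $N=m+n$, and fix signs $s_1,\dots,s_N=\pm1$, of which $m$ are positive.
In all our matrices the entry $(a,b)$ is odd exactly when $s_a\ne s_b$.
Matrices are multiplied by the ordinary rule, and operators in different
variables supercommute. To a matrix $X$ of independent variables we attach
the matrix $\dd_X$ of left derivatives
$$
(\dd_X)_{ab}=s_b\,\dd/\dd X_{ba}.
$$
Thus $\str(\varepsilon\dd_X)$ is the derivative along $\varepsilon$. We call
$\LL$ a \emph{Lax matrix} if the operators $-s_a\LL_{ab}$ obey the relations
of the matrix units of $g\ell(m|n)$. The word \emph{generic} means outside a
countable union of proper algebraic subsets.

Let $Z$ be a lower unitriangular matrix of variables. Let $D$ be the strictly
upper triangular matrix of vector fields such that $\str(\varepsilon D)$
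generates the shift $Z\to Z(1+\varepsilon)$. Then
\begin{equation}\label{Lax}
\LL(\bu)=Z\,\bigl(\diag(u_1,\dots,u_N)-D\bigr)\,Z^{-1}
\end{equation}
is a Lax matrix on the space $V(\bu)$ of polynomials in the entries of $Z$.
The vacuum $1$ is killed by the entries above the diagonal, and
$\LL_{aa}\cdot1=u_a+\sum_{b>a}s_b$. For $s\ell(3)$ this is the Lax operator
of~\cite{D1} up to the signs of the variables; for $s\ell(2)$ the parameter
$u_1$ of~\cite{D1} is our $u_1+1$.

This is the standard coinduced realization of the dual of a Verma module
(see~\cite{Mu} for Verma modules of superalgebras). Its even endomorphisms
are scalars. For generic $\bu$ it is irreducible and isomorphic to the Verma
module.

Split the indices into two consecutive groups and write
$Z=\left(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\right)\diag(Z',Z'')$.
The off-diagonal block of $D$ is $Z'^{-1}\dd_XZ''$, so that
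\begin{equation}\label{block}
\LL(\bu',\bu'')=
\begin{pmatrix}1&0\\X&1\end{pmatrix}
\begin{pmatrix}\LL(\bu')&-\dd_X\\0&\LL(\bu'')\end{pmatrix}
\begin{pmatrix}1&0\\-X&1\end{pmatrix}.
\end{equation}

The columns $(f_a)$ with entries in a module form its tensor product with a
vector representation. Multiplication of a column by the Lax matrix commutes
with the action of the algebra. The triangular form~(\ref{Lax}) gives
$\prod_a(\LL(\bu)-u_a)=0$. For generic $\bu$ the columns over $V(\bu)$ split
into $N$ irreducible modules. The $b$-th of them has $u_b$ replaced by
$u_b+s_b$. Comparing characters with the subquotients of the triangular form,
we see that
\begin{equation}\label{eig}
\LL(\bu)\ \mbox{acts on the $b$-th summand as the scalar}\ u_b .
\end{equation}

\subsection{Yang-Baxter equation and Lax operator}

Let $\LL_1,\LL_2$ be two copies of~(\ref{Lax}) in independent variables. We
write $\bu+w$ for the vector with entries $u_a+w$, so that
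$\LL(\bu+w)=\LL(\bu)+w$. Equation~(\ref{RLL}) is always imposed on all the
pairs $\bu+w,\bv+w$ at once.

Fix $k$ and the numbers $u_1,\dots,u_k,v_k,\dots,v_N$. Let $\SS_k$ be the
space of even operators $\RR$ such that
\begin{equation}\label{def}
\RR\,\LL_1(\bu+w)\LL_2(\bv+w)=\LL_1(\bu^{(k)}+w)\LL_2(\bv^{(k)}+w)\,\RR
\end{equation}
for all $w$ and all values of the remaining parameters
$u_{k+1},\dots,u_N,v_1,\dots,v_{k-1}$. Here $\bu^{(k)},\bv^{(k)}$ are
obtained by exchanging $u_k$ with $v_k$. These are the defining equations
of~\cite{D1}, read at one point of the parameter space.

Changing the signs of all $s_a$ and all $u_a$ turns $\LL$ into $-\LL$.
Therefore, when we discuss a single $k$, \emph{we assume that $s_k=1$}. Put
$$
I=\{1,\dots,k-1\},\quad J=\{k+1,\dots,N\},\quad q=\sum_{j\in J}s_j,\quad
u=u_k,\quad v=v_k,\quad \lambda=u-v .
$$
The letters $i$ and $j$ always run over $I$ and $J$.

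We apply~(\ref{block}) twice to each Lax operator.
\begin{itemize}
\item We split $\LL_1$ as $(I,k\,|\,J)$ with $X=X_1=(y_1,z_1)$, and its block
$\ell_1=\LL(u_1,\dots,u_k)$ as $(I|k)$ with $X=x_1$.
\item We split $\LL_2$ as $(I\,|\,k,J)$ with $X=X_2=\binom{x_2}{y_2}$, and its
block $\ell_2=\LL(v_k,\dots,v_N)$ as $(k|J)$ with $X=z_2$.
\end{itemize}
The $x$'s are rows indexed by $I$, the $z$'s are columns indexed by $J$, and
the $y$'s are $J\times I$ matrices. Four diagonal blocks remain. The blocks
$M=\LL(\bu_I)$ and $M'=\LL(\bv_J)$ act in modules $V_I$ and $V_J$. The blocks
$M_1=\LL(\bu_J)$ and $M_2=\LL(\bv_I)$ contain the free parameters. We replace
$x_1,y_1,z_2$ by the coordinates
$$
x=x_1-x_2,\qquad z=z_2-z_1,\qquad y=y_2-y_1-z_1x_2
$$
and put $\HH=\C[x,y,z]\otimes V_I\otimes V_J$. Let $\theta_x,\theta_z$ be the
Euler operators, so that $x\dd_x=\theta_x$ and $\dd_zz=\theta_z+q$.

The off-diagonal part of the last row of $\ell_1$ and that of the first
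column of $\ell_2$, written in the variables $x$ and $z$, are
$$
A=x(M+\dd_xx-u),\qquad B=z(v+\dd_zz)-M'z .
$$
The entries of $A$ supercommute, and so do those of $B$. Hence we can define
operators $\bF$ on $\C[x]\otimes V_I$ and $\bF'$ on $\C[z]\otimes V_J$ by
$$
\bF\,x_{i_1}\cdots x_{i_d}f=A_{i_1}\cdots A_{i_d}f\quad(f\in V_I),\qquad
\bF'\,z_{j_1}\cdots z_{j_e}f=B_{j_1}\cdots B_{j_e}f\quad(f\in V_J).
$$

\subsection{The general R-matrix}

Put $\gamma_i=u_i-u+1$ and $\gamma_j=v-v_j+s_j$. For $a\neq k$ let $\nu_a$ run
over $\Z_{\ge0}$ if $s_a=1$, and over $\{0,1\}$ if $s_a=-1$. We call the
parameters \emph{regular} if none of the numbers $(\gamma_a)_{\nu_a}$ is zero.

\begin{prop}
For regular parameters the operators $\bF,\bF'$ are invertible and $\SS_k$ is
one-dimensional. It is spanned by the operator
$\RR_k(u_1,\dots,u_k|v_k,\dots,v_N)$ which acts only in $\HH$, by the formula
\begin{equation}\label{main}
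(rf)(x,y,z)=\Omega^{\lambda}\;\bF^{-1}\bF'^{-1}
f(x+x',y,z+z')\Big|_{x'=z'=0},
\end{equation}
$$
\Omega=(1+x\dd_{x'})(1+\dd_{z'}z)+\dd_{z'}\,y\,\dd_{x'} .
$$
Here $\bF,\bF'$ act in the primed variables and $\Omega^\lambda$ is the
binomial series. The eigenvalues of $\RR_k$ are the numbers
\begin{equation}\label{rho}
\rho_\nu=\prod_{a\ne k}\frac{(\gamma_a+\lambda)_{\nu_a}}{(\gamma_a)_{\nu_a}} .
\end{equation}
In particular, $\RR_k$ has a pole on every hyperplane of non-regular
parameters, and it is invertible exactly when no $\rho_\nu$ is zero.
\end{prop}

\begin{prop}
Wherever its factors are regular, the operator
$$
\cR(\bu|\bv)=\RR_1(u_1|v_1,u_2,\dots,u_N)\,
\RR_2(u_1,u_2|v_2,u_3,\dots,u_N)\cdots\RR_N(u_1,\dots,u_N|v_N)
$$
solves~(\ref{RLL}). For generic parameters it is the only even solution up to
a scalar. As a rational function of the parameters it does not depend on the
order of the $N$ exchanges, and it satisfies the Yang-Baxter equation
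$$
\cR_{12}(\bv|\bt)\,\cR_{23}(\bu|\bt)\,\cR_{12}(\bu|\bv)=
\cR_{23}(\bu|\bv)\,\cR_{12}(\bu|\bt)\,\cR_{23}(\bv|\bt).
$$
\end{prop}

The proofs rest on two reformulations of the defining equation. Both hold for
all values of the parameters. Introduce a matrix, a row and a column indexed
by $I\cup J$:
$$
\EE=\begin{pmatrix}
M+\dd_xx+\dd_yy&\ \ \dd_x\dd_z-(M+\dd_xx+\dd_yy)\dd_y+\dd_y(M'-z\dd_z)\\
y&M'-z\dd_z-y\dd_y\end{pmatrix},
$$
$$
\phi=(x,\ \dd_z-x\dd_y),\qquad \psi=\binom{\dd_x-\dd_yz}{-z}.
$$

\begin{lem}
An even operator belongs to $\SS_k$ if and only if it acts only in $\HH$, by an
operator $r$ such that $r\,T(u,v)=T(v,u)\,r$ for all $w$. Here, with the index
$k$ placed last,
\begin{equation}\label{T}
T(u,v)=\begin{pmatrix}\EE+w&(\EE-v)\psi\\
\phi(\EE-u)&\ (u+w)(v+w)+\phi(\EE-u-v-w)\psi\end{pmatrix}.
\end{equation}
\end{lem}

In the coordinates $x,z,\ty=y+zx$ we have $\dd_x\to\dd_x+\dd_{\ty}z$ and
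$\dd_z\to\dd_z+x\dd_{\ty}$. Substitution gives
\begin{equation}\label{tens}
\phi=(x,\dd_z),\quad\psi=\binom{\dd_x}{-z},\quad \EE=E+\psi\phi,\quad
E=\begin{pmatrix}1&\dd_{\ty}\\0&1\end{pmatrix}
\begin{pmatrix}M&0\\ \ty&M'\end{pmatrix}
\begin{pmatrix}1&-\dd_{\ty}\\0&1\end{pmatrix}.
\end{equation}
The matrix $E$ has the form~(\ref{block}) with the blocks interchanged and
$(X,\dd_X)$ replaced by the canonical pair $(\dd_{\ty},-\ty)$. So $E$ is a
Lax matrix on $P=\C[\ty]\otimes V_I\otimes V_J$, and $\psi\phi$ is the
oscillator Lax matrix on $\C[x,z]$. Thus $\HH=P\otimes\C[x,z]$ is a module over
the general linear superalgebra $\mathfrak g$ with indices $I\cup J$, and its
weight spaces are finite-dimensional. The row $\phi$ is a
$\mathfrak g$-homomorphism from the columns over $\HH$ to $\HH$, and $\psi$ is
a homomorphism in the opposite direction.

A solution $r$ commutes with $\EE_{JI}=y$. It therefore has a unique expansion
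\begin{equation}\label{ker}
rf=\sum_{d,e\ge0}\Phi^{d,e}f(x+x',y,z+z'),\qquad
\Phi^{d,e}:\ \C[x']_d\otimes\C[z']_e\otimes V_I\otimes V_J\to\HH .
\end{equation}
Here $\Phi^{d,e}$ acts on the part of degree $(d,e)$ in the primed variables
and is extended $\C[x,y,z]$-linearly. To avoid signs we contract free indices
with an auxiliary column $\eta$ and row $\vartheta$ of supercommuting
constants, whose entries have the parity of their index.

\begin{lem}
For every solution $r$, with $A,B$ written in the primed variables,
\begin{equation}\label{rec}
\Phi^{d+1,e}A\eta=\bigl[(\lambda-d)\,x\eta+\mathcal X\bigr]\Phi^{d,e},\qquad
\Phi^{d,e+1}\vartheta B=\bigl[(\lambda-e)\,\vartheta z+\mathcal Y\bigr]\Phi^{d,e}.
\end{equation}
Here $\mathcal X$ is the derivation $\delta z=y\eta$, $\delta y=-y\eta x$, and
$\mathcal Y$ is the derivation $\delta x=\vartheta y$,
$\delta y=-z\vartheta y$. The map $\Phi^{0,0}$ is a scalar.
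\end{lem}

\noindent{\bf Proof of Lemma 1.}
We order the blocks as $(I,k,J)$. Let $Z_1,Z_2$ be the block unitriangular
matrices formed by $X_1,X_2$. Adding $t$ to $\bu_J$ adds
$tZ_1\diag(0,0,1)Z_1^{-1}$ to $\LL_1$. Adding $t'$ to $\bv_I$ adds
$t'Z_2\diag(1,0,0)Z_2^{-1}$ to $\LL_2$. The coefficients of $tw$ and $t'w$
in~(\ref{def}) show that $\RR$ commutes with $X_1$ and $X_2$.
By~(\ref{block}),
$$
\LL_1(\bu+w)\LL_2(\bv+w)=
Z_1\diag(1,1,M_1+w)\;\mathbf T\;\diag(M_2+w,1,1)Z_2^{-1},
$$
$$
\mathbf T=\begin{pmatrix}\ell_1+w&-\dd_{X_1}\\0&1\end{pmatrix}Z_1^{-1}Z_2
\begin{pmatrix}1&-\dd_{X_2}\\0&\ell_2+w\end{pmatrix}.
$$
Since $M_1,M_2$ can be shifted by arbitrary scalars,
$\RR\mathbf T=\mathbf T'\RR$, where $\mathbf T'$ has $u$ and $v$ exchanged. It
follows that $[\RR,M_1]\mathbf T_{JJ}=0$ and $\mathbf T'_{II}[\RR,M_2]=0$. The
coefficients of $w$ give $[\RR,M_1]=[\RR,M_2]=0$. The modules of $M_1,M_2$
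are irreducible for generic free parameters, so $\RR$ does not act on their
variables.

Let $g(x),g(y),g(z)$ be the unit matrix with the given block added in the
position $(k,I)$, $(J,I)$, $(J,k)$ respectively. Then
$Z_1^{-1}Z_2=g(x_2)g(y)g(z_1)^{-1}$. In the new coordinates
$\dd_{x_1}=\dd_x$, $\dd_{z_2}=\dd_z$, $\dd_{y_1}=-\dd_y$, and
$$
\dd_{y_2}\to\dd_{y_2}+\dd_y,\qquad
\dd_{z_1}\to\dd_{z_1}-\dd_z-x_2\dd_y,\qquad
\dd_{x_2}\to\dd_{x_2}-\dd_x-\dd_yz_1 .
$$
This gives
$$
g(x_2)^{-1}\,\mathbf T\,g(z_1)=(1-\varepsilon_1)\,T\,(1-\varepsilon_2),
\qquad T=U_1\,g(y)\,U_2,
$$
$$
U_1=\begin{pmatrix}M+\dd_xx+w&-\dd_x&\dd_y\\
A&u+w-x\dd_x&\dd_z\\0&0&1\end{pmatrix},\qquad
U_2=\begin{pmatrix}1&\dd_x&-\dd_y\\0&v+w+\dd_zz&-\dd_z\\
0&B&M'+w-z\dd_z\end{pmatrix}.
$$
The only nonzero block of $\varepsilon_1$ is $\dd_{z_1}$, in the position
$(k,J)$. The nonzero blocks of $\varepsilon_2$ are $\dd_{x_2}+\dd_{y_2}z_1$ at
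$(I,k)$ and $\dd_{y_2}$ at $(I,J)$.

Multiplying out, we find that the part of $T$ indexed by $I\cup J$ is $\EE+w$,
and that the off-diagonal blocks of $T$ do not contain $w$. Hence the
coefficients of $w$ in the blocks $(k,J)$, $(I,J)$, $(I,k)$ of the equation
say that $\RR$ commutes with $\dd_{z_1},\dd_{y_2},\dd_{x_2}$. So $\RR$ acts
only in $\HH$, and the equation becomes $rT(u,v)=T(v,u)r$. Conversely, such an
$r$ commutes with $T_{JI}=y$, hence with $X_1,X_2$, and all the steps can be
reversed.

It remains to identify $T$. We have
$$
(-x,\,1,\,-\phi_J)\,U_1=(u+w)(-x,1,0),\qquad
U_2\begin{pmatrix}-\psi_I\\1\\z\end{pmatrix}
=(v+w)\begin{pmatrix}0\\1\\z\end{pmatrix}.
$$
With $k$ placed last, this shows that $(-\phi,1)T=0$ at $w=-u$, that
$T\binom{-\psi}{1}=0$ at $w=-v$, and that
$(-\phi,1)T\binom{-\psi}{1}=(u+w)(v+w)$. These three relations
give~(\ref{T}). \qed

\noindent{\bf Proof of Lemma 2.}
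Write $\Phi=\sum\Phi^{d,e}$. Commutation of $r$ with $\EE_{II}$ and $\EE_{JJ}$
means that
\begin{equation}\label{cov}
\Phi\,(M+\dd_{x'}x'+q)=\EE_{II}\Phi,\qquad
\Phi\,(M'-z'\dd_{z'})=\EE_{JJ}\Phi .
\end{equation}
Give $x,z,y$ the bidegrees $(1,0),(0,1),(1,1)$. The supertraces
of~(\ref{cov}) show that $\Phi^{d,e}$ takes values of bidegree $(d,e)$. So
$\Phi^{0,0}$ is an endomorphism of $V_I\otimes V_J$, hence a scalar.

The $(k,I)$ block of $T(u,v)$ has the two forms
$$
T_{kI}\eta=xM\eta+(x\eta)(\theta_x+1-u)+\dd_zy\eta
=x(\EE_{II}-u-q)\eta+\mathcal X .
$$
Insert the first form into $rT_{kI}(u,v)\eta=T_{kI}(v,u)\eta\,r$. On the left,
$x$ is replaced by $x+x'$. The terms in which $(x\eta)(x\dd_{x'})$ or
$\dd_{z'}y\eta$ acts on $f$ occur on both sides and cancel. What remains is
$$
\Phi A\eta+x\,\Phi\,(M+\dd_{x'}x')\eta+(x\eta)\,\Phi\,(\theta_{x'}-u)
=\bigl[x(\EE_{II}-v-q)\eta+\mathcal X\bigr]\Phi .
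$$
By~(\ref{cov}) this is the first relation~(\ref{rec}). Similarly,
$$
\vartheta T_{Jk}=(\vartheta z)(\theta_z+q+v)-\vartheta M'z+\vartheta y\dd_x
=\vartheta(v-\EE_{JJ})z+\mathcal Y ,
$$
and the same steps give
$$
\Phi\,\vartheta B-(\vartheta\EE_{JJ}z+q\,\vartheta z)\Phi
+(\vartheta z)\,\Phi\,(\theta_{z'}+q+v)
=\bigl[\vartheta(u-\EE_{JJ})z+\mathcal Y\bigr]\Phi .
$$
This is the second relation. \qed

\noindent{\bf Proof of Proposition 1.}
First let the parameters be generic. Then $P$ is the irreducible Verma module
$V(\bu_I,\bv_J)$ over $\mathfrak g$. The module $\HH=P\otimes\C[x,z]$ has a
filtration by Verma modules, one for each monomial
$\prod x_i^{\nu_i}\prod z_j^{\nu_j}$. By~(\ref{tens}) their parameters are
$$
l_i=u_i+1+s_i\nu_i,\qquad l_j=v_j-s_j\nu_j .
$$
These modules are irreducible, and the quadratic Casimir element takes
distinct values on them. So $\HH$ is their direct sum,
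$\HH=\bigoplus_\nu\HH_\nu$.

Let $r$ act on $\HH_\nu$ as $\rho_\nu$. Then $r$ commutes with $\EE$. It also
commutes with the corner entry of~(\ref{T}), which is $\mathfrak g$-invariant
and symmetric in $u,v$. The maps $\phi$ and $\psi$ connect the $b$-th summand
of the columns over $\HH_\nu$ only with the module $\HH_{\nu'}$ in which $l_b$
is replaced by $l_b+s_b$. By~(\ref{eig}), each of the two remaining equations
therefore follows from
$$
\rho_{\nu'}\,(l_b-u)=\rho_\nu\,(l_b-v).
$$
For $b=i$ we have $\nu'_i=\nu_i+1$ and $l_i-u=\gamma_i+\nu_i$. For $b=j$ we have
$\nu_j=\nu'_j+1$ and $v-l_j=\gamma_j+\nu'_j$. In both cases~(\ref{rho})
satisfies the relation. So $r$ is a solution, and it has $\Phi^{0,0}=1$.

The same decomposition diagonalizes $\bF$ and $\bF'$. For $J=\emptyset$ we have
$A=\phi(\EE-u)$ and $\bF\phi=A\bF$, so $\bF$ acts on $\HH_\nu$ as
$\prod_i(\gamma_i)_{\nu_i}$. For $I=\emptyset$ we have
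$\bF'\psi=(v-\EE)\psi\,\bF'$, so $\bF'$ acts as $\prod_j(\gamma_j)_{\nu_j}$. The
determinants on the weight spaces are polynomials in the parameters. Hence
$\bF$ and $\bF'$ are invertible at all regular points.

At such a point the entries of $A$ and $B$ generate
$\C[x',z']\otimes V_I\otimes V_J$ from $V_I\otimes V_J$. So~(\ref{rec})
determines $\Phi$ from $\Phi^{0,0}$, and $\dim\SS_k\le1$.

Next we check that~(\ref{main}) solves~(\ref{rec}). Regard $\xi=\dd_{x'}$ and
$\zeta=\dd_{z'}$ as variables. Composing the functional
$\Omega^\lambda|_{x'=z'=0}$ with multiplication by $x'\eta$ amounts to
applying the derivation $\delta\xi=\eta$ to $\Omega^\lambda$. Now
$$
\delta\Omega=(x\eta)(1+\zeta z)+\zeta y\eta
=(x\eta)(\Omega-\theta_\xi\Omega)+\mathcal X\Omega ,
$$
so $\delta\Omega^\lambda=[(x\eta)(\lambda-\theta_\xi)+\mathcal X]\Omega^\lambda$.
Together with $\bF^{-1}A\eta=x'\eta\,\bF^{-1}$ this gives the first
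relation~(\ref{rec}). The second follows in the same way from the derivation
$\delta\zeta=\vartheta$, for which
$\delta\Omega=(\vartheta z)(\Omega-\theta_\zeta\Omega)+\mathcal Y\Omega$.

Thus~(\ref{main}) coincides with the generic solution constructed above. Its
matrix elements are rational functions without poles at regular points. By
continuity it solves the equation at all regular points, and its
characteristic polynomial on each weight space has the roots~(\ref{rho}).
The assertions about poles and invertibility follow from~(\ref{rho}). \qed

\noindent{\bf Proof of Proposition 2.}
The product solves~(\ref{RLL}) by construction. We claim that for generic
parameters the vacuum generates $V(\bu)\otimes V(\bv)\otimes V(\bt)$ under the
entries of $\LL_1(\bu+w)\LL_2(\bv+w)\LL_3(\bt+w)$. For a given weight space this
is a Zariski open condition, so it suffices to find one point where it holds.

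Take three irreducible modules and add $\tau c_a$ to all parameters of the
$a$-th one, with distinct $c_1,c_2,c_3$. At $w=-\tau c_a$ the product, divided
by $\tau^2\prod_{b\ne a}(c_b-c_a)$, tends to $\LL_a$ as $\tau\to\infty$. The
entries of $\LL_1,\LL_2,\LL_3$ generate everything from the vacuum, so the
condition holds for large $\tau$. The same argument applies to two factors.

An intertwiner is therefore determined by the image of the vacuum. This image
is a multiple of the vacuum, because the coefficient of $w$ in~(\ref{RLL})
shows that weights are preserved. All the operators that we compare fix the
vacuum and intertwine the same products of Lax operators. Hence they
coincide. \qed

\section{The $g\ell(N)$-invariant $\RR$-operators at arbitrary parameters}

From now on all $s_a=1$, so that $q=N-k$, and the parameters are arbitrary
complex numbers. The main task is to bound the freedom that appears
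in~(\ref{rec}) when $A$ and $B$ fail to be surjective.

\subsection{$g\ell(N)$ lowest weight modules}

We work in the category $\mathcal O$ of a general linear algebra, or of a sum
of two such algebras. Let $\mathfrak n$ be spanned by the entries below the
diagonal. A \emph{singular vector} is a weight vector killed by the entries
above the diagonal. We use three classical facts~\cite[Chapters 1 and 4]{H}.
Every module in $\mathcal O$ has finite length. A Verma module has a unique
irreducible submodule, which is again a Verma module. In a Verma module the
singular vectors of a given weight span at most a line.

Let $\mathbb K$ be the skew field of fractions of $U(\mathfrak n)$, and put
$\rk X=\dim_{\mathbb K}\mathbb K\otimes_{U(\mathfrak n)}X$. The rank is additive
in exact sequences, and $\rk(F\otimes X)=\dim F\cdot\rk X$ for
finite-dimensional $F$. An irreducible module has rank one if it is a Verma
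module, and rank zero otherwise. By duality, $V(\bu)$ has rank one, and its
unique irreducible quotient is a Verma module. Consequently:
\begin{itemize}
\item[(a)] if $X$ is a Verma module, every nonzero submodule of $F\otimes X$ has
positive rank;
\item[(b)] every nonzero quotient of $F\otimes V(\bu)$ has positive rank.
\end{itemize}
Indeed, $F\otimes X$ is free over $U(\mathfrak n)$, and
$\mathrm{Hom}(F\otimes V(\bu),Y)=\mathrm{Hom}(V(\bu),F^*\otimes Y)$.

\begin{lem}
(i) If $\LL(\bu)$ has size $n$ and $f$ is a monic polynomial of degree $n-1$,
then $f(\LL(\bu))_{1n}\ne0$.

(ii) Let $X\in\mathcal O$, let $\LL_X$ be the Lax matrix of one of the general
linear algebras acting in $X$, and let $t\in\C$. The cokernels of $\LL_X-t$ and
of $\LL_X^{T}-t$ on the columns over $X$ have rank at most $\rk X$.
\end{lem}

\noindent{\bf Proof.}
(i) By~(\ref{Lax}) this entry equals $f(\diag(\bu)-D)_{1n}$. It is a
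differential operator with the leading term $\pm D_{12}D_{23}\cdots D_{n-1,n}$.

(ii) Using a composition series, we may assume that $X$ is irreducible. If
$\rk X=0$ there is nothing to prove. Otherwise $X$ is an irreducible Verma
module, so it is isomorphic to some $V(\bu)$. The columns over $X$ then embed
in an $n$-dimensional space over $\mathbb K$, on which $\LL_X$ acts linearly. By
(i) its minimal polynomial over $\C$ has degree $n$. So there is one Jordan
block for each eigenvalue, and the corank of $\LL_X-t$ is at most one. Finally,
$-\LL_X^T$ with the order of the indices reversed is a Lax matrix with the same
$\mathfrak n$. For the transposed matrix the columns carry the dual vector
representation. \qed

\subsection{Lax operator and its adjugate}

Put $S_d=\C[x']_d\otimes V_I$ and $S'_e=\C[z']_e\otimes V_J$. If $I$ or $J$ is
empty, only $d=0$ or $e=0$ occurs. Let $\mu(f_i)=\sum_ix'_if_i$. On the columns
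over $S_{d-1}$ we have
$$
A=\mu\,(M-u+d).
$$
The operator $B$ has the same form, with $z'$ in place of $x'$, $-v$ in place
of $u$, and $M''=q-1-M'^T$ in place of $M$. With the order of the indices
reversed, $M''$ is the Lax matrix of a dual Verma module with the parameters
$-v_j$. So every statement about $I$ below has a counterpart for $J$. Define
$$
\chi_d=\prod_i(u_i-u+d),\qquad \chi'_e=\prod_j(v-v_j+e),\qquad
\widehat M_d=\chi_d\,(M-u+d)^{-1}.
$$
Since $\prod_i(M-u_i)=0$, the adjugate $\widehat M_d$ is, up to sign, a monic
polynomial in $M$ of degree $k-2$. Its coefficients are polynomial in the
parameters.

Let $G_d=\chi_1\cdots\chi_d\,\bF^{-1}$ on $S_d$ and
$G'_e=\chi'_1\cdots\chi'_e\,\bF'^{-1}$ on $S'_e$. From $\bF^{-1}A=\mu\bF^{-1}$ we
get
$$
G_d\,\mu=\mu\,G_{d-1}\widehat M_d ,
$$
so $G_d$ is polynomial in the parameters. It never vanishes. Indeed, the
coefficient of $(x'_1)^d$ in $G_d\,(x'_{k-1})^df$ is
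$(\widehat M_1)_{1,k-1}\cdots(\widehat M_d)_{1,k-1}f$. The factors are nonzero
by Lemma~3(i), and the Weyl algebra has no zero divisors.

Write $\overline m=\max(d,e)$ and $\underline m=\min(d,e)$. The part of
$\Omega^\lambda$ of order $(d,e)$ is $\binom{\lambda}{\overline m}h^{d,e}$, where
$$
h^{d,e}=\sum_{p=0}^{\underline m}\binom{\overline m}{p}
\binom{\lambda-p}{\underline m-p}
(x\dd_{x'})^{d-p}(\dd_{z'}z)^{e-p}(\dd_{z'}y\dd_{x'})^p .
$$
The term $p=\underline m$ is a nonzero equivariant map on the irreducible module
$\C[x']_d\otimes\C[z']_e$. So $h^{d,e}$ is injective for every $\lambda$. Hence
$$
\Psi^{d,e}=h^{d,e}\,(G_d\otimes G'_e)
$$
is polynomial in the parameters and \emph{never vanishes}. The regular
solution~(\ref{main}) has
\begin{equation}\label{reg}
\Phi^{d,e}=\binom{\lambda}{\max(d,e)}\,
\frac{\Psi^{d,e}}{\chi_1\cdots\chi_d\;\chi'_1\cdots\chi'_e}.
\end{equation}

Multiply the first relation~(\ref{rec}) by $\widehat M_{d+1}$ on the right. Its
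left side becomes $\chi_{d+1}\Phi^{d+1,e}\mu$. Applied to~(\ref{reg}), this
gives a polynomial identity between $\Psi^{d,e}$ and $\Psi^{d+1,e}$, which then
holds for all parameters. As $\mu$ is surjective, every solution at every point
satisfies
\begin{equation}\label{step}
\Phi^{d,e}=\kappa\,\Psi^{d,e}\ \Longrightarrow\
\chi_{d+1}\Phi^{d+1,e}=\kappa\,\epsilon_{d,e}\Psi^{d+1,e},\qquad
\epsilon_{d,e}=\begin{cases}1,&d<e,\\ \frac{\lambda-d}{d+1},&d\ge e.\end{cases}
\end{equation}
The same holds with the roles of $d$ and $e$ interchanged.

\subsection{The general $\RR$-operator}

Let $\DD_I$ consist of $0$ and the positive integers among the numbers
$u_k-u_i$. Let $\DD_J$ consist of $0$ and the positive integers among the numbers
$v_j-v_k$. These positive integers are the indices at which $\chi_d$ and
$\chi'_e$ vanish. Put $d_+=\max\DD_I$ and $e_+=\max\DD_J$. If
$\lambda\in\Z_{\ge0}$, let $d_-,e_-$ be the largest elements of $\DD_I,\DD_J$ not
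exceeding $\lambda$. Condition~(\ref{exc}) says that $\lambda\in\Z_{\ge0}$ and
$\max(d_+,e_+)>\lambda$.

Define operators $r_\pm$ by the expansion~(\ref{ker}) with
\begin{equation}\label{rpm}
\Phi_\pm^{d,e}=
\Biggl(\ \prod_{s=\max(d_\pm,e_\pm)}^{\max(d,e)-1}\frac{\lambda-s}{s+1}\Biggr)\,
\frac{\Psi^{d,e}}{\chi_{d_\pm+1}\cdots\chi_d\;\chi'_{e_\pm+1}\cdots\chi'_e}.
\end{equation}
For $r_+$ the sum runs over $d\ge d_+$, $e\ge e_+$. For $r_-$ it runs over
$d_-\le d\le\lambda$, $e_-\le e\le\lambda$. No denominator vanishes in these
ranges.

\begin{prop}
Let the parameters be arbitrary complex numbers. If condition~(\ref{exc})
holds, then $\dim\SS_k=2$ and $r_+,r_-$ form a basis. Otherwise $\dim\SS_k=1$
and $\SS_k$ is spanned by $r_+$.

For $u_k\ne v_k$, the space $\SS_k$ contains an invertible operator if and only
if none of the numbers $u_k-u_i$, $v_k-u_i$, $v_j-v_k$, $v_j-u_k$
$(i<k<j)$ is a positive integer.
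\end{prop}

In the example of the Introduction, $r_-=1$ and $r_+f=f(x)-f(0)$.

We order the pairs $(d,e)$ componentwise. A pair is \emph{leading} for a
solution if it is minimal among the pairs with $\Phi^{d,e}\ne0$.

\begin{lem}
If $(d,e)$ is leading, then $d\in\DD_I$, $e\in\DD_J$, and $\Phi^{d,e}$ is a
multiple of $\Psi^{d,e}$.
\end{lem}

\noindent{\bf Proof of Lemma 4.}
Put $c=\Phi^{d,e}$. By~(\ref{rec}),
\begin{equation}\label{c1}
cA=0\quad(\mbox{if }d>0),\qquad cB=0\quad(\mbox{if }e>0).
\end{equation}
If $d>0$ and $\chi_d\ne0$, then $A$ maps onto $S_d$, which is impossible. So
$d\in\DD_I$, and likewise $e\in\DD_J$.

Let $f\in\HH$ be independent of $y$ and have bidegree $(d,e)$. Then $rf=cf$. The
blocks $T_{IJ},T_{Ik},T_{kJ}$ send $f$ to $y$-independent vectors of smaller
bidegree, and $r$ kills these. Therefore
\begin{equation}\label{c2}
\EE_{IJ}\,c=0,\qquad \bigl((\EE-u)\psi\bigr)_I\,c=0,\qquad
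\bigl(\phi(\EE-v)\bigr)_J\,c=0 .
\end{equation}

The map $\Psi^{d,e}$ also satisfies~(\ref{cov}),~(\ref{c1}) and~(\ref{c2}). To
see this, note that the identities just used involve only the $\Phi^{d',e'}$
with $(d',e')\le(d,e)$. Write them for the solution~(\ref{reg}), rescaled so
that its $(d,e)$ term is $\Psi^{d,e}$. Let the $\gamma_a$ tend to the given values
with $\lambda\notin\Z$ fixed. The lower terms contain $\chi_d$ or $\chi'_e$ and
disappear. Then let $\lambda$ tend to its given value.

It remains to show that the solutions $c$ of~(\ref{cov}),~(\ref{c1})
and~(\ref{c2}) span at most a line.

\medskip\noindent{\it Step 1: the components of $c$.}
Pass to the coordinates~(\ref{tens}). Write
$c=\sum_{p=0}^{\min(d,e)}c_p$, where $c_p$ takes values in
$\C[x]_{d-p}\otimes\C[z]_{e-p}\otimes P_p$ and $P_p$ is the part of $P$ of degree
$p$ in $\ty$. Put $E_I=E_{II}-q$ and $E_J=q-1-E_{JJ}^T$. On $P_0$ these matrices
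are $M$ and $M''$. We have $\EE_{IJ}=E_{IJ}+\dd_x\dd_z$, and the first
equation~(\ref{c2}) gives $\EE_{IJ}z\,c=q\,\dd_xc$. So~(\ref{c2}) becomes
\begin{equation}\label{c3}
E_{IJ}c_p=-\dd_x\dd_z\,c_{p-1},
\end{equation}
\begin{equation}\label{c4}
(E_I-u+d-p)\,\dd_xc_p=0,\qquad (E_J+v+e-p)\,\dd_zc_p=0 ,
\end{equation}
where $c_{-1}=0$, and in~(\ref{c4}) both derivatives are written as columns.

\medskip\noindent{\it Step 2: one component determines $c$.}
For a Lax matrix $\LL$ of size $n$ put $C(\LL)=\tr\LL^2-(n-1)\tr\LL$. If $\LL$ is
indexed by $I$ and $\dot\LL_{ii'}=\LL_{ii'}+x_{i'}\dd_{x_i}$, then
$$
C(\dot\LL)=C(\LL)+2\,x\LL\dd_x+\theta_x^2 .
$$
By~(\ref{cov}), $c$ intertwines $\dot M$ with $\dot E_I$. By~(\ref{c1}),
$c\,(x'M\dd_{x'})=d(u-d)c$. By~(\ref{c4}),
$xE_I\dd_xc_p=(d-p)(u-d+p)c_p$. Comparing the Casimir elements, and doing the
same for $J$, we obtain
$$
C(E_I)c_p=\bigl[C(M)+(u-d+p)^2-(u-d)^2\bigr]c_p,
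$$
$$
C(E_J)c_p=\bigl[C(M'')+(v+e-p)^2-(v+e)^2\bigr]c_p .
$$
On the other hand, the commutation relations give
$$
C(E)=C(E_I)+C(E_J)+2\tr(\ty E_{IJ})+\mathrm{const}.
$$
The left side is a scalar on $P$, and $E_{IJ}$ vanishes on $P_0$. Hence
$\tr(\ty E_{IJ})\,c_p=p\,(d+e-\lambda-p)\,c_p$. Contracting~(\ref{c3}) with
$\ty$, we find
\begin{equation}\label{c5}
p\,(d+e-\lambda-p)\,c_p=-Yc_{p-1},\qquad
Y=\sum_{i,j}\ty_{ji}\,\dd_{x_i}\dd_{z_j}.
\end{equation}

If $d+e-\lambda\in\{1,\dots,\min(d,e)\}$, put $p_*=d+e-\lambda$. Otherwise put
$p_*=0$. In the first case~(\ref{c5}) gives $Y^{p_*}c_0=0$. The operator
$Y^{p_*}$ is injective on $\C[x]_d\otimes\C[z]_e$, being a nonzero equivariant
map on an irreducible module. So $c_0=0$, and then $c_p=0$ for all $p<p_*$. In
both cases $c$ is determined by $c_{p_*}$, and $E_{IJ}c_{p_*}=0$
by~(\ref{c3}).

\medskip\noindent{\it Step 3: the source has rank at most one.}
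We now use modules over $\mathfrak l=g\ell(I)\oplus g\ell(J)$. By~(\ref{c1}),
$c_{p_*}$ factors through $Q\otimes Q'$, where $Q$ and $Q'$ are the cokernels of
$A$ in $S_d$ and of $B$ in $S'_e$.

Put $t=u-d$ and $Q_0=V_I$. For $s\ge1$ let $Q_s$ be the quotient of $S_s$ by the
image of $\mu(M-t)$, so that $Q_d=Q$. The map $\mu$ sends the columns over $Q_s$
onto $Q_{s+1}$. It kills the image of $\dot M-t-s$, because
$\mu\dot M=\mu(M+s)$ there. By Lemma~3(ii) and induction, $\rk Q\le1$. The same
holds for $Q'$, and so for $Q\otimes Q'$.

Next we remove the variables $x,z$ from the target. Let
$g:X\to\C[x]_s\otimes\C[z]_{s'}\otimes P_{p_*}$ be a homomorphism with $s>0$. Assume
that it satisfies the equations~(\ref{c4}) for $p=p_*$ and is killed by
$E_{IJ}$. Define $g'$ on the columns over $X$ by
$g'(f_i)=\sum_i\dd_{x_i}gf_i$. Then $g'$ determines $g$ and satisfies the same
equations. Let $\LL_X$ be the Lax matrix of $X$ which $g$ intertwines with
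$\dot E_I$. By~(\ref{c4}),
$$
\sum_{i'}\dd_{x_{i'}}\,g\,(\LL_X)_{ii'}
=\sum_{i'}\dd_{x_{i'}}(\dot E_I)_{ii'}\,g=t'\,\dd_{x_i}g,\qquad
t'=u-d+p_*+s+k-2 .
$$
So $g'$ factors through the cokernel of $\LL_X^T-t'$, whose rank is at most
$\rk X$.

Repeat this for all the $x$'s and $z$'s. We obtain a module $X$ with
$\rk X\le1$, which does not depend on $c$. It is a quotient of
$F\otimes V_I\otimes V_J$ for a finite-dimensional $F$. We also obtain an
injective linear map
$$
c\mapsto\tilde c\in\mathrm{Hom}_{\mathfrak l}(X,P_{p_*}),\qquad
E_{IJ}\,\tilde c=0 .
$$

\medskip\noindent{\it Step 4: passage to a Verma module.}
Replace $V_I\otimes V_J$ in the definition of $P$ by its irreducible quotient.
We get a quotient $\overline P$ of $P$, which is a Verma module over
$\mathfrak g$. The kernel of $P_{p_*}\to\overline P_{p_*}$ has rank zero. By
(b), $\tilde c$ is determined by its projection to $\overline P_{p_*}$.

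By (a), this projection kills the largest submodule $X_0\subset X$ of rank zero.
If $X_0=X$, then $c=0$. Otherwise fix an irreducible submodule $X'$ of $X/X_0$.
It has positive rank, so it is a Verma module, and the quotient by it has rank
zero. By (a) again, the projection of $\tilde c$ is determined by the image of
the vacuum of $X'$. This image is singular for $\mathfrak l$ and is killed by
$E_{IJ}$. So it is a singular vector of a fixed weight in the Verma module
$\overline P$, and such vectors span at most a line. \qed

\noindent{\bf Proof of Proposition 3.}
We first show that $r_\pm$ are solutions. Multiply~(\ref{reg}) by
$$
\chi_1\cdots\chi_{d_\pm}\;\chi'_1\cdots\chi'_{e_\pm}\Big/
\binom{\lambda}{\max(d_\pm,e_\pm)} .
$$
For $r_+$, let the $\gamma_a$ tend to the given values with $\lambda\notin\Z$
fixed, and then let $\lambda$ tend to its given value. For $r_-$, keep $\lambda$
at its given value, so that only the terms with $d,e\le\lambda$ are present, and
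let the $\gamma_a$ tend to the given values. In both cases the terms with
$d<d_\pm$ or $e<e_\pm$ disappear, and the limit is~(\ref{rpm}). Thus $r_\pm$ is a
nonzero solution with the leading pair $(d_\pm,e_\pm)$. Under
condition~(\ref{exc}) the two pairs differ, so $r_+$ and $r_-$ are independent.

Now let $(d,e)$ be leading for an arbitrary solution. Suppose that $d<d_+$, and
let $d_1$ be the next element of $\DD_I$ after $d$. Assume that
$\epsilon_{s,e}\ne0$ for $d\le s<d_1$. By Lemma~4 and~(\ref{step}), each
$\Phi^{s,e}$ with $d\le s<d_1$ is a nonzero multiple of $\Psi^{s,e}$. The last
step then gives $\Psi^{d_1,e}=0$, since $\chi_{d_1}=0$. This is impossible.
Therefore $\lambda$ is an integer with $d\le\lambda<d_1$ and $e\le\lambda$. In
particular, (\ref{exc}) holds and $d=d_-$. The same argument applies if $e<e_+$.

It follows that either $(d,e)=(d_+,e_+)$, or~(\ref{exc}) holds and
$(d,e)=(d_-,e_-)$. In the second case Lemma~4 allows us to subtract a multiple
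of $r_-$ so that $\Phi^{d_-,e_-}$ vanishes. The only possible leading pair is then
$(d_+,e_+)$. After subtracting a multiple of $r_+$ no leading pair is left, so
the solution is zero. This proves the first part.

If none of the listed numbers is a positive integer, the solution is invertible
by Proposition~1. Conversely, let $r$ be an invertible solution with
$\lambda\ne0$. Its inverse solves the problem with $u_k$ and $v_k$ interchanged.
The list of numbers is symmetric under this interchange, so we may assume that
$\lambda\notin\Z_{\ge0}$. Then $r$ is a multiple of $r_+$, which kills the vacuum
unless $d_+=e_+=0$. Hence the parameters are regular, and~(\ref{rho}) gives the
remaining conditions. \qed

\section{Conclusions}

For every $g\ell(m|n)$ and every order of parities, the R-matrix in the product
of two generic lowest weight modules factorizes into $m+n$ operators of the
form~(\ref{main}). Each of them is a function of the Casimir elements of a
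subalgebra of rank one less, with the eigenvalues~(\ref{rho}). For $g\ell(N)$
the defining equations are solved at every point of the parameter space. The
uniqueness stated in~\cite{D1} holds pointwise exactly outside the
set~(\ref{exc}). On that set there are two independent solutions, and both are
limits of the generic one.

We have not classified the solutions at non-regular parameters when both
parities are present. The rank arguments of Section~3 use the absence of zero
divisors in $U(\mathfrak n)$, which fails in that case. We have also not
classified the solutions of the full equation~(\ref{RLL}) at special
parameters.

\renewcommand{\refname}{References.}
\end{document}
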